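\documentclass[notitlepage,aps,pra]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Ham}{\mathcal{H}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}

\begin{document}

\title{Estimating the Number of States of a Spin Chain in Polynomial Time via the Rodeo Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The rodeo algorithm yields the number of states of a quantum system when its output is summed over an exponentially large basis. Later methods with a guaranteed relative error at fine energy resolution also have exponential cost. We remove this cost for every spin chain with bounded nearest-neighbor interactions. For $M$ sites, the number of states in any window at finite energy density and at least eight bond strengths wide is estimated with relative error $\epsilon$ and edge resolution $\Delta$ using about $M^{3}/(\epsilon^{2}\Delta)$ gates. No gap, symmetry or thermalization hypothesis is needed. We also prove that the task is hard for the one-clean-qubit class DQC1, so it has no polynomial classical algorithm unless that whole class has one. The proof shows that the spectral density problem is DQC1-hard for strictly local, and even one-dimensional, Hamiltonians, which answers two questions posed by Brand\~ao in 2008.
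\end{abstract}

\maketitle

\section{\label{sec:intro}Introduction}

Since Boltzmann and Gibbs, equilibrium thermodynamics has been derived in two ways. An isolated system is described by its number of states (NoS) $\Omega$ in an energy window, and a system in contact with a bath by its partition function:
\begin{equation}
S=\ln\Omega,\qquad Z(\beta)=\Tr e^{-\beta\Ham}.
\end{equation}
In a finite system the first quantity is the more delicate one. The partition function is a smooth average over the spectrum, whereas $\Omega$ depends on where the levels lie relative to the edges of the window.

Rocha, Gomes, Nogueira and Dias~\cite{source} showed that the rodeo algorithm~\cite{choi} gives the NoS without knowledge of the eigenstates, and they tested this on the transverse-field Ising chain. For $M$ sites of dimension $q$, their protocol runs the circuit on all $q^M$ basis states. They proposed, as future work, a Monte Carlo method that needs only a small sample of these states.

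Random inputs have since been used in the rodeo algorithm~\cite{rocha26} and in related circuits~\cite{summer,goh}. They estimate $\Omega/q^M$ with an additive error. Away from the center of the spectrum this fraction is exponentially small, so an accurate entropy still requires exponentially many measurements. Amplitude estimation gives a relative error at a cost of order $\sqrt{q^M/\Omega}$~\cite{poulin,bravyi,chia}, which is again exponential. The classical algorithms of Guo et al.~\cite{guo} are subexponential, and polynomial on lattices, but they blur the edges of the window by $M/\mathrm{polylog}\,M$. The quantum-assisted Monte Carlo method of Lu, Ba\~nuls and Cirac~\cite{lu} has no general bound on its convergence time. For chains, $Z(\beta)$ can be computed efficiently~\cite{kaa}. However, the ensemble equivalence bound of Ref.~\cite{bc} requires windows of width $\ln^2M$ and loses a superpolynomial factor.

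A second question is whether the NoS of a chain calls for a quantum computer at all. The natural benchmark is DQC1, the class of problems solvable with one clean qubit~\cite{knill,shor}, which is widely believed to contain classically intractable problems. Brand\~ao~\cite{brandao} proved that estimating $\Omega/q^M$ is DQC1-hard when each interaction acts on $O(\log M)$ qubits. He asked whether this remains true for strictly local interactions and, as a harder problem, in one dimension. Later results on spectral densities and spectral sums also use logarithmic locality~\cite{cade,gyurik,edenhofer,ji}. Lowe et al.~\cite{lowe} reach constant locality for a different problem, in which the count is normalized by the dimension of a low-energy subspace. To our knowledge, both of Brand\~ao's questions have remained open.

In this work, we give a Monte Carlo version of the rodeo protocol that estimates the NoS of any chain in polynomial time, with relative error and inverse-polynomial resolution (Theorem~\ref{thm:alg}). Its guarantee rests on a lower bound on the number of levels in every window of constant width (Proposition~\ref{prop:count}). We then answer both of Brand\~ao's questions for the spectral density, and deduce that the task solved by our protocol is DQC1-hard (Theorem~\ref{thm:hard}).

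Subsection~\ref{sub:rodeo} describes the circuit and its inputs, subsection~\ref{sub:nos} relates its output to the NoS, and subsection~\ref{sub:error} bounds the errors. Section~\ref{sec:results} states the two theorems and Section~\ref{sec:concl} discusses their scope. The counting bound and the hardness construction are proved in the appendices.

\section{\label{sec:method}Methodology}

A \emph{chain} is a Hamiltonian
\begin{equation}
\Ham=\sum_{j=1}^{M}h_j,\qquad \|h_j\|\le1,
\end{equation}
where $h_j$ acts on sites $j$ and $j+1$ (mod $M$), each of dimension $q$. The bonds $h_j$ may all be different, and the chain is \emph{open} if $h_M=0$. We write $\Omega[a,b]$ for the number of eigenvalues in $[a,b]$, with multiplicity, and $\rho_\beta=e^{-\beta\Ham}/Z(\beta)$. The energies of finite density form the \emph{bulk}
\begin{equation}
\mathcal I_\eta=[E_{\min}+\eta M,\;E_{\max}-\eta M].
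\end{equation}
We fix $q$, $\eta>0$ and an arbitrarily small exponent $\gamma>0$. Constants may depend on these three numbers, but not on the chain. We set $\beta_0=2\ln(2q)/\eta$. The normalized trace is denoted by $\tr$, and $\|\cdot\|_p$ is the Schatten norm.

\subsection{\label{sub:rodeo}The Rodeo Algorithm}

We keep the single-ancilla circuit of Refs.~\cite{choi,source} and change its inputs. We use the following result of Kuwahara, Alhambra and Anshu (Sec.~IV of Ref.~\cite{kaa}). For an open chain and $|\beta|\le\beta_0$, a classical algorithm computes, in time $M(M/\delta)^{o(1)}$, a matrix product operator $K$ of bond dimension $\chi=(M/\delta)^{o(1)}$ such that
\begin{equation}
\|K-e^{-\beta\Ham/2}\|_2\le\delta\,\|e^{-\beta\Ham/2}\|_2 .
\label{eq:mpo}
\end{equation}
Negative $\beta$ is covered by changing the sign of $\Ham$. A periodic chain is covered by folding it into an open chain of local dimension $q^2$. The number $\hat Z=\|K\|_2^2$ is found by contraction, and Eq.~\eqref{eq:mpo} with the Cauchy--Schwarz inequality gives
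\begin{equation}
\hat Z=(1+O(\delta))Z(\beta),\qquad \|KK^\dagger/\hat Z-\rho_\beta\|_1=O(\delta).
\label{eq:state}
\end{equation}

One round with time $t$ and phase $\phi$ consists of three steps.
\begin{enumerate}
\item \textbf{Initialization.}
\begin{enumerate}
\item Draw a basis state $\ket n$ with probability $\|K\ket n\|^2/\hat Z$. The marginals of this distribution are matrix product contractions, so the digits of $n$ are sampled one after another in time $M\poly(\chi)$. No Markov chain is involved.
\item Prepare the normalized state $K\ket n$, an approximate minimally entangled typical thermal state~\cite{white}. It is a matrix product state and takes $M\poly(\chi)$ gates~\cite{schon}.
\item Prepare the ancilla in $\ket-$.
\end{enumerate}
\item \textbf{Rodeo operation.} Apply $e^{-i\Ham t}$ controlled by the ancilla, and then the phase gate $\mathrm{diag}(1,e^{i\phi})$ to the ancilla.
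\item \textbf{Measurement.} Apply a Hadamard gate to the ancilla and measure it. The score is $z=+1$ for outcome $1$ and $z=-1$ for outcome $0$.
\end{enumerate}
The average input is $\tilde\rho=KK^\dagger/\hat Z$, so the mean score is
\begin{equation}
\mathbb E\,z=\Tr[\tilde\rho\,\cos(\phi-\Ham t)].
\label{eq:score}
\end{equation}

\subsection{\label{sub:nos}Estimating the Number of States}

The Boltzmann weight of the inputs must now be undone, as in histogram reweighting~\cite{ferrenberg}. Let $\Phi$ be the standard normal distribution function. For $d\ge1$, define the smoothed number of states below $E$,
\begin{equation}
N_d(E)=\Tr\Phi\big(d(E-\Ham)\big).
\end{equation}
For $\beta\neq0$, introduce the complex inverse temperature $\mathfrak B=\beta+it$ and put
\begin{equation}
g(t)=\frac{e^{\mathfrak B^2/2d^2}}{2\pi\mathfrak B},\qquad f(u)=\int_{-\infty}^{\infty}g(t)e^{itu}\,dt .
\end{equation}
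A Gaussian integral shows that $e^{\beta u}f(u)$ has derivative $(d/\sqrt{2\pi})e^{-d^2u^2/2}$. It also vanishes as $\beta u\to-\infty$. Hence $e^{\beta u}f(u)=\Phi(du)-1_{\beta<0}$, and
\begin{equation}
N_d(E)=q^M\,1_{\beta<0}+Z(\beta)e^{\beta E}\,\Tr[\rho_\beta f(E-\Ham)].
\label{eq:identity}
\end{equation}

The last trace is a score average. Following Ref.~\cite{lin}, draw $t\in[-t_{\max},t_{\max}]$ with density $|g(t)|/G$, where $G$ is the normalization, and take $\phi=Et+\arg g(t)$. By Eq.~\eqref{eq:score}, the mean of $Gz$ is $\Tr[\tilde\rho f(E-\Ham)]$, up to the truncation of the integral. If $\bar z$ is the average score over all rounds, our estimator is
\begin{equation}
\hat N(E)=q^M\,1_{\beta<0}+\hat Z e^{\beta E}\,G\bar z,\qquad
\hat\Omega=\hat N(b+\Delta/2)-\hat N(a-\Delta/2).
\label{eq:estimator}
\end{equation}

The noise in $\bar z$ is multiplied by $Z(\beta)e^{\beta E}$, whose smallest value is
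\begin{equation}
W(E)=\min_{|\beta|\le\beta_0}Z(\beta)e^{\beta E}.
\end{equation}
The protocol is therefore efficient if $W(E)$ exceeds the NoS by only a polynomial factor. In Appendix~\ref{app:count} we prove that this always holds.

\begin{proposition}\label{prop:count}
For every chain with $M\ge M_0(q,\eta,\gamma)$ sites and every $E\in\mathcal I_\eta$,
\begin{equation}
M^{-1-\gamma}\,W(E)\le\Omega[E-4,E+4]\le e^{4\beta_0}\,W(E).
\end{equation}
\end{proposition}

\subsection{\label{sub:error}Error analysis}

Let $[a,b]\subset\mathcal I_\eta$ with $b-a\ge8$, and let $\epsilon,\Delta\in(0,1]$. We assume $M\ge M_0$, since smaller chains can be diagonalized directly. With a small constant $c$, we set
\begin{equation}
\delta=c\,\epsilon M^{-1-\gamma},\qquad d=\frac4\Delta\sqrt{\ln(1/\delta)+\beta_0},\qquad t_{\max}=d\sqrt{2\ln(1/\delta)} .
\label{eq:param}
\end{equation}
Below, $E$ is either of the two energies in Eq.~\eqref{eq:estimator}. Each has its own $\beta$ and its own rounds.

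\emph{Temperature.} We choose $\beta$ to minimize $\hat Ze^{\beta E}$ over the nonzero multiples of $1/M$ in $[-\beta_0,\beta_0]$. The derivative of $\ln Z+\beta E$ is at most $2M+1$ in modulus, so $Z(\beta)e^{\beta E}=O(W(E))$. Moreover, $\ln W$ is $\beta_0$-Lipschitz, and $E$ is within distance $5$ of $b-4$ or of $a+4$. Applying Proposition~\ref{prop:count} at that point gives
\begin{equation}
Z(\beta)e^{\beta E}=O\big(M^{1+\gamma}\,\Omega[a,b]\big).
\label{eq:prefactor}
\end{equation}

\emph{Smoothing.} For $|u|\ge\Delta/2$, our choice of $d$ ensures that
\[
|\Phi(du)-1_{u>0}|\le e^{-d^2u^2/2}\le\delta e^{-\beta_0|u|}\le\delta e^{\beta u}.
\]
We sum this over the eigenvalues $E_x$, with $u=E-E_x$, and use $0\le\Phi\le1$ when $|u|<\Delta/2$. The result is
\begin{equation}
\Omega(-\infty,E-\tfrac\Delta2]-\delta Ze^{\beta E}\le N_d(E)\le\Omega(-\infty,E+\tfrac\Delta2)+\delta Ze^{\beta E}.
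\label{eq:smooth}
\end{equation}

\emph{Bias.} The omitted tail $\int_{|t|>t_{\max}}|g|\,dt$ is $O(\delta)$. Since $|f|\le e^{\beta_0^2/2}$, Eq.~\eqref{eq:state} shows that using $\tilde\rho$ and $\hat Z$ changes Eq.~\eqref{eq:identity} by $O(\delta)Ze^{\beta E}$. We implement each round to accuracy $\delta/G$, which adds a bias of the same order. A Suzuki--Trotter formula of sufficiently high constant order achieves this with $O((Mt_{\max})^{1+\gamma}(G/\delta)^{\gamma})$ gates~\cite{childs}.

\emph{Statistical error.} Since $|\beta|\ge1/M$,
\[
G\le e^{\beta_0^2/2}\int\frac{e^{-t^2/2d^2}}{2\pi\sqrt{\beta^2+t^2}}\,dt=O(\ln(Md)).
\]
By Chebyshev's inequality, $N_{\text{rounds}}=\lceil6G^2/\delta^2\rceil$ independent rounds put $G\bar z$ within $\delta$ of its mean with probability at least $5/6$.

Thus, with probability at least $2/3$, we have $|\hat N(E)-N_d(E)|=O(\delta)Ze^{\beta E}$ at both energies. By Eqs.~\eqref{eq:param} and~\eqref{eq:prefactor}, these errors and those in Eq.~\eqref{eq:smooth} add up to at most $\epsilon\,\Omega[a,b]$ when $c$ is small enough.

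\section{\label{sec:results}Results}

Subtracting the two instances of Eq.~\eqref{eq:smooth}, adding up the costs and rescaling $\gamma$, we obtain the first result.

\begin{theorem}\label{thm:alg}
Fix $q$ and $\eta,\gamma>0$. For every chain, every window $[a,b]\subset\mathcal I_\eta$ with $b-a\ge8$, and all $\epsilon,\Delta\in(0,1]$, the protocol returns with probability at least $2/3$ a number $\hat\Omega$ such that
\begin{equation}
(1-\epsilon)\,\Omega[a,b]\le\hat\Omega\le(1+\epsilon)\,\Omega[a-\Delta,b+\Delta].
\label{eq:task}
\end{equation}
It uses $O\big(M^{2+\gamma}\epsilon^{-2}\ln^2\frac{M}{\epsilon\Delta}\big)$ single-shot rounds, each with evolution time $O\big(\Delta^{-1}\ln\frac M\epsilon\big)$. The total number of gates and classical arithmetic operations is
\begin{equation}
O\!\left(\frac{M^3}{\epsilon^2\Delta}\Big(\frac{M}{\epsilon\Delta}\Big)^{\gamma}\right).
\end{equation}
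The same holds for the cumulative count $\Omega(-\infty,b]$, estimated by $\hat N(b+\Delta/2)$.
\end{theorem}

Equation~\eqref{eq:task} is the relative-error density of states problem of Bravyi et al.~\cite{bravyi}. The failure probability can be reduced by taking medians, so a set of windows covering the whole bulk can also be treated in polynomial time.

As an illustration, consider the periodic transverse-field Ising chain of Ref.~\cite{source}. Its bonds $-J\sigma^z_j\sigma^z_{j+1}-B\sigma^x_j$ have norm $\sqrt{J^2+B^2}$. Theorem~\ref{thm:alg} therefore applies to bulk windows of width $8\sqrt{J^2+B^2}$, and it continues to apply, with the corresponding bond norm, when disorder or a longitudinal field is added. At $B=0$ the levels are $4J$ apart, so the width $8$ in Proposition~\ref{prop:count} is within a factor of two of the best possible.

We now turn to classical algorithms. Let $\mathcal F(E)=q^{-M}\Omega(-\infty,E]$. Given $E$ and $\xi\ge1/\poly(M)$, the \emph{spectral density problem} asks for a number in
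\begin{equation}
[\mathcal F(E)-\xi,\ \mathcal F(E+\xi)+\xi].
\label{eq:sd}
\end{equation}
This can be done with one clean qubit, by approximating the step with a Lipschitz function~\cite{cade}. The next theorem shows that the problem is complete for that model. Hardness is meant under classical polynomial-time Turing reductions.

\begin{theorem}\label{thm:hard}
(i) The spectral density problem is DQC1-hard for chains with $q=2^7$.

(ii) Fix $0<\eta<u\le1/2$. For chains with $q=2^8$ and $\epsilon,\Delta\ge1/\poly(M)$, the task of Theorem~\ref{thm:alg} is DQC1-hard, even for windows of width between $8$ and $9$ located at $E_{\min}+uM+O(1)$.
\end{theorem}

Part (i) is proved in Appendix~\ref{app:hard}. To deduce (ii), take an instance $\Ham',E,\xi$ of (i), where we may assume $|E|\le M$ and $\xi<1$. Add one qubit to every site and set
\begin{equation}
\Ham=\frac12\sum_{j=1}^M\sigma^z_j+\frac{\Ham'}{4M}.
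\label{eq:pad}
\end{equation}
This is a chain. For each $k=0,\dots,M$, its spectrum contains $\binom Mk$ rescaled copies of the spectrum of $\Ham'$, all within $1/4$ of $k-M/2$. Choose
\[
k=\lfloor uM\rfloor,\qquad a=k-\frac M2-\frac{17}2,\qquad b=k-\frac M2+\frac E{4M},\qquad\Delta=\frac{\xi}{4M}.
\]
For large $M$ this window lies in $\mathcal I_\eta$. With $\mathcal F$ referring to $\Ham'$,
\begin{equation}
\Omega[a,b]=2^{7M}\Bigg[\sum_{j=k-8}^{k-1}\binom Mj+\binom Mk\mathcal F(E)\Bigg],
\end{equation}
and $\Omega[a-\Delta,b+\Delta]$ is the same expression with $\mathcal F(E+\xi)$. Both are at most $9\cdot2^{7M}\binom Mk$. Hence Eq.~\eqref{eq:task} with $\epsilon=\xi/9$ yields a number in the interval~\eqref{eq:sd}, which proves (ii).

Neither hypothesis on the window in Theorem~\ref{thm:alg} can simply be dropped, unless $\mathrm{QMA}=\mathrm{BQP}$. An estimate obeying Eq.~\eqref{eq:task} distinguishes an occupied window from an empty one. At the lower edge of the spectrum it therefore locates the ground energy of a chain, which is QMA-hard for a suitable constant $q$~\cite{agik}. The same happens for narrow windows in the bulk: if we move $a$ to $k-M/2-1/2$ above, the width is at most $3/4$, and the window is occupied exactly when $\Ham'$ has an eigenvalue at most $E$.

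\section{\label{sec:concl}Conclusions and Perspectives}

With thermally weighted inputs, polynomially many rounds of the rodeo algorithm determine the microcanonical entropy of any chain at finite energy density, with inverse-polynomial error and resolution. No polynomial classical algorithm does the same unless DQC1 is classically tractable. Since the canonical partition function of these chains is classically easy at every fixed temperature~\cite{kaa}, the two ensembles differ in computational difficulty under this assumption, although their entropies agree up to $O(\ln M)$.

These results are asymptotic, and we report no simulations. Our constants grow very rapidly as $\eta$ or $\gamma$ decreases, but the statistical error bar of Eq.~\eqref{eq:estimator} can be evaluated without knowing them. The hard instances have position-dependent bonds and seven or eight qubits per site. It remains open whether hardness holds for translation-invariant chains or for nearest-neighbor spin-$1/2$ chains.

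\appendix

\section{\label{app:count}The Number of States in a Window of Constant Width}

We first recall Araki's bound on imaginary-time evolution~\cite{araki}, with a proof that does not use translation invariance.

\begin{lemma}\label{lem:araki}
Let $H$ be an open chain with bonds of norm at most $J$, and let $A$ act on at most two adjacent sites. For real $s$,
\[
\|e^{sH}Ae^{-sH}\|\le\Lambda(J|s|)\,\|A\|,\qquad\Lambda(x)=\exp(2x+2e^{2x}-2).
\]
\end{lemma}

\begin{proof}
Expand in nested commutators with bonds. Each commutator multiplies the norm by at most $2J$. An interval of $l$ sites contains $l-1$ bonds, and at most two other bonds touch it, each extending it by one site. The number of nonzero terms of order $k$ is thus at most $n_{2,k}$, where $n_{l,0}=1$ and $n_{l,k+1}=(l-1)n_{l,k}+2n_{l+1,k}$. Differentiation confirms that $\sum_kn_{l,k}y^k/k!=\exp[(l-1)y+2e^y-2]$. Put $l=2$ and $y=2J|s|$.
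\end{proof}

The main step shows that a Gibbs state with weight on both sides of $E$ must have weight near $E$. The proof exchanges two copies of the chain one site at a time. It is an operator analogue of the canonical path method~\cite{jerrum}, and it controls energy changes as in Ref.~\cite{akl}.

\begin{lemma}\label{lem:swap}
Let $H$ be an open chain with at most $M$ sites, and let $\rho$ be its Gibbs state at some $|\beta|\le\beta_0$. Let $P$ project onto energies at most $E$, and put $p=\Tr\rho P$. For every $\alpha>0$,
\begin{equation}
p(1-p)\le CM\,\Tr\big[\rho\,e^{-\alpha|H-E|}\big],\qquad C=q^2\Lambda(\alpha)\,e^{4\beta_0\Lambda(2\beta_0)}.
\end{equation}
\end{lemma}

\begin{proof}
On two copies, put $\omega=\rho\otimes\rho$, $P_1=P\otimes1$, $P_2=1\otimes P$ and $\mathbb H=H\otimes1+1\otimes H$. The last operator is an open chain with bonds of norm at most $2$. Let $s_j$ exchange the two copies of site $j$, and let $S_j=s_1\cdots s_j$ with $S_0=1$. Telescoping gives
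\[
P_1-P_2=\sum_j\big(S_{j-1}P_1S_{j-1}-S_jP_1S_j\big)=\sum_jS_j[s_j,P_1]S_{j-1}.
\]
Consequently,
\begin{equation}
p(1-p)=\Tr[P_1(P_1-P_2)\omega]\le\sum_j\|[s_j,P_1]\,\omega\|_1\,\|\omega^{-1}S_{j-1}\omega\| .
\label{eq:telescope}
\end{equation}

Conjugation by $S_j$ changes only the bond between $j$ and $j+1$. Thus $S_j\mathbb HS_j=\mathbb H+V$, where $V$ acts on these two sites and $\|V\|\le4$. The operator $X(s)=e^{s\mathbb H}e^{-s(\mathbb H+V)}$ satisfies $X'=-e^{s\mathbb H}Ve^{-s\mathbb H}X$, and $\omega^{-1}S_j\omega=X(\beta)S_j$. Lemma~\ref{lem:araki} and Gr\"onwall's inequality give
\begin{equation}
\|\omega^{-1}S_j\omega\|\le e^{4\beta_0\Lambda(2\beta_0)}.
\label{eq:gronwall}
\end{equation}

Next, $s_j$ is a sum of $q^2$ terms $A\otimes A^\dagger$, where $A$ is a matrix unit on site $j$. Each contributes at most $\|[A,P]\rho\|_1$ to $\|[s_j,P_1]\omega\|_1$. With $P^\perp=1-P$ and $R=e^{-\alpha|H-E|}$, we have $[A,P]=P^\perp AP-PAP^\perp$ and
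\[
P^\perp AP=P^\perp R\,(e^{\alpha H}Ae^{-\alpha H})\,RP,\qquad
PAP^\perp=PR\,(e^{-\alpha H}Ae^{\alpha H})\,RP^\perp .
\]
The operators $R$, $P$ and $\rho$ commute, and $\|R\|\le1$. Hence
\[
\|[A,P]\rho\|_1\le\Lambda(\alpha)\big(\Tr RP\rho+\Tr RP^\perp\rho\big)=\Lambda(\alpha)\Tr R\rho .
\]
Insert this bound and Eq.~\eqref{eq:gronwall} into Eq.~\eqref{eq:telescope}.
\end{proof}

This lemma will give many levels in a window of logarithmic width. To narrow the window, we set aside a short piece of the chain and use it to absorb the energy mismatch.

\begin{lemma}\label{lem:gap}
For an open chain $H$, every point between the smallest and largest eigenvalues lies within distance $2$ of an eigenvalue.
\end{lemma}

\begin{proof}
Let the chain have $l$ sites. For $0\le j\le l$, let $e_j$ be the lowest energy of the piece $[1,j]$ plus the highest energy of the piece $[j+1,l]$. This is an eigenvalue of $H$ with at most one bond removed, so it is within distance $1$ of the spectrum of $H$. The sequence runs from the largest eigenvalue $e_0$ to the smallest one $e_l$, and $|e_{j+1}-e_j|\le2$. Every intermediate point is therefore within distance $1$ of some $e_j$.
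\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
Each level in $[E-4,E+4]$ contributes at least $e^{-4\beta_0}$ to $Z(\beta)e^{\beta E}$, which proves the upper bound. For the lower bound, put
\[
\alpha=\frac{8(\ln q+3\beta_0)}{\gamma\eta},\qquad r=\frac{2\ln M}{\alpha},\qquad l=\Big\lceil\frac{2r+2}{\eta}\Big\rceil .
\]
Because $\mathcal I_\eta$ is nonempty, the bandwidth $E_{\max}-E_{\min}$ is at least $2\eta M$. In particular $\eta\le1$ and $r\le l$.

Cut the ring into $\lceil M/l\rceil\le2M/l$ arcs of at most $l$ sites. Each deleted bond changes the bandwidth by at most $2$. Hence some arc has a Hamiltonian $H''$ of bandwidth at least $\eta l-2\ge2r$. Let $E''$ be the midpoint between its extreme eigenvalues, so that $|E''|\le l$. Let $H'$ be the open chain on all the other sites, with partition function $Z'$, and put $E'=E-E''$. Then
\begin{equation}
\|\Ham-H'-H''\|\le2,\qquad\|\Ham-H'\|\le l+1 .
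\label{eq:cut}
\end{equation}

The energy $E'$ lies inside the spectral range of $H'$, at distance at least $\eta M-2l-1\ge\eta M/2$ from both ends when $M$ is large. At $\beta=\beta_0$, the Gibbs weight of the levels of $H'$ above $E'$ is thus at most $q^Me^{-\beta_0\eta M/2}=2^{-M}$. At $\beta=-\beta_0$, the same bound holds for the remaining levels. By continuity, some $|\beta|\le\beta_0$ gives weight exactly $1/2$ to each side.

Apply Lemma~\ref{lem:swap} to $H'$ and $E'$ at this $\beta$. The window $[E'-r,E'+r]$ has Gibbs weight at least $1/(4CM)-M^{-2}\ge1/(8CM)$. Each level in it has weight at most $e^{-\beta E'+\beta_0r}/Z'$. Weyl's inequality and Eq.~\eqref{eq:cut} give $Z\le q^le^{\beta_0(l+1)}Z'$. The number $\Omega'$ of levels of $H'$ in this window therefore satisfies
\[
\Omega'\ge\frac{Z'e^{\beta E'-\beta_0r}}{8CM}\ge\frac{q^{-l}e^{-\beta_0(3l+1)}}{8CM}\,W(E).
\]
By the choice of $\alpha$, $q^le^{3\beta_0l}=O(M^{\gamma/2})$. Thus $\Omega'\ge M^{-1-\gamma}W(E)$ for large $M$.

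If $e'$ is one of these levels, then $E-e'\in[E''-r,E''+r]$. By Lemma~\ref{lem:gap}, $H''$ has an eigenvalue within distance $2$ of $E-e'$. So $H'+H''$ has at least $\Omega'$ eigenvalues in $[E-2,E+2]$. By Weyl's inequality and Eq.~\eqref{eq:cut}, $\Ham$ has at least $\Omega'$ eigenvalues in $[E-4,E+4]$.
\end{proof}

\section{\label{app:hard}Hardness of the Spectral Density of a Chain}

We prove Theorem~\ref{thm:hard}(i). Given a circuit $U$ with $T=\poly(n)$ gates on $n$ qubits, estimating $\tr U$ to additive error $\zeta=1/\poly(n)$ is DQC1-complete~\cite{knill,shor}. The usual local clock constructions do not transfer this hardness to $\mathcal F$, because their valid clock states form an exponentially small fraction of the Hilbert space. We instead encode $\tr U$ in a power of a single sweep of gates, with no initialized qubits. We then attach a clock for which every configuration is valid.

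\subsection{From a circuit to a single sweep}

\begin{lemma}\label{lem:sweep}
From $U$ and $\zeta\le1$ one can compute in polynomial time an even integer $m$, a number $\mu\le\zeta/6$, and a unitary $F=G_1G_2\cdots G_{L-1}$ on $L$ sites of six qubits each, with $G_j$ a unitary on sites $j$ and $j+1$, such that
\begin{equation}
\big|\tr F^m-1-\mu(\tr U-1)\big|\le3\mu^2 .
\label{eq:sweep}
\end{equation}
The numbers $L$, $m$ and $1/\mu$ are polynomial in $n$, $T$ and $1/\zeta$.
\end{lemma}

\begin{proof}
Call the qubits $A_1,\dots,A_n$ and add an idle qubit $B$, which does not change $\tr U$. Route each gate through $B$ by swaps and decompose the gates into Pauli rotations. Up to a known phase and a constant factor in $T$, every gate then has the form $e^{i\alpha P}$, where $P\ne1$ is a Pauli operator on a pair $(A_i,B)$.

For a power of two $k\ge2$, put
\[
\nu=2(n+k),\quad T'=k^2T,\quad m=3\nu(T'+1),\quad L=2\nu(T'+1),\quad\mu=m2^{-k}.
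\]
Take the smallest $k$ for which $\mu\le\zeta/6$. Then $k=O(\log(nT/\zeta))$, which gives the size bounds.

\emph{Step 1: translation-invariant layers.} Take three cyclic tracks of qubits $A_x,B_x,C_x$ with $x\in\mathbb Z_m$. A \emph{layer} consists of a three-qubit gate and three offsets $0\le o^A,o^B,o^C\le\nu$. It applies the gate to $(A_{x+o^A},B_{x+o^B},C_{x+o^C})$ for every $x$. Track $C$ will serve only as a control, so we fix its computational basis state. Call $x$ \emph{marked} if $C_{x+1}\cdots C_{x+k}=1\cdots10$. A mark plays the role of the pointer in a globally controlled computer~\cite{lloyd}.

For each gate $e^{i\alpha P}$ of $U$, we apply it to $(A_{x+i},B_x)$ at all marked $x$, using Barrington's commutator method~\cite{barrington}. If $P'$ is a Pauli operator on the same pair that anticommutes with $P$, then for bits $v,w$,
\[
(e^{i\alpha P})^{vw}=(e^{i\alpha P/2})^{v}\,(e^{i\pi P'/2})^{w}\,(e^{-i\alpha P/2})^{v}\,(e^{-i\pi P'/2})^{w}.
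\]
Splitting the $k$ conditions of a mark in half recursively gives $k^2$ rotations, each controlled by one bit of $C$. Pairs with different $x$ are disjoint, so these rotations form $k^2$ layers. The whole circuit becomes a product $\mathcal U$ of $T'$ layers.

For a uniformly random string on $C$, let $N$ be the number of marks and let $\tau$ be the normalized trace of $\mathcal U$ on the other two tracks. Then $\tau=1$ if $N=0$, and $\tau=\tr U$ if $N=1$. Since $|\tau|\le1$, in all cases
\[
|\tau-1-N(\tr U-1)|\le3N(N-1).
\]
Two occurrences of $1\cdots10$ cannot overlap, and occurrences on disjoint sets of bits are independent. Hence $\mathbb EN=\mu$ and $\mathbb E[N(N-1)]\le\mu^2$. Averaging proves Eq.~\eqref{eq:sweep} with $\tr\mathcal U$ in place of $\tr F^m$.

\emph{Step 2: moving the tracks past fixed gates.} Let $o_t^a$ be the offset of layer $t$ on track $a$, and put $y_t^a=3\nu t+o_t^a$. Place one copy of the gate of layer $t$ at the positions $(y_t^A,y_t^B,y_t^C)$. On each track these positions increase strictly with $t$ and lie between $0$ and $m$. Let $Q$ be the product of these $T'$ disjoint gates, let $S$ shift all tracks cyclically by one position, and set $F=SQ$. Since $S^m=1$,
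\[
F^m=(S^{-(m-1)}QS^{m-1})\cdots(S^{-1}QS)\,Q .
\]
The factor $S^{-s}QS^s$ applies gate $t$ at the positions $y_t^a-s$. Thus $F^m$ and $\mathcal U$ consist of the same gates acting on the same qubits.

In $\mathcal U$, each qubit meets one gate from each layer, in the order $1,\dots,T'$. In $F^m$, qubit $x$ of track $a$ meets the gate from layer $t$ at step $s=(y_t^a-x)\bmod m$, so this order is rotated cyclically. The trace of a circuit is a sum of products of gate matrix elements, with one index for each wire segment between cyclically consecutive gates. It therefore depends only on the cyclic order of the gates on each wire, and $\tr F^m=\tr\mathcal U$.

\emph{Step 3: grouping into sites.} Put $y_0^a=0$ and $y_{T'+1}^a=m$. Each stretch $(y_{t-1}^a,y_t^a]$ has between $2\nu$ and $4\nu$ qubits. Divide it into exactly $2\nu$ consecutive pieces of one or two qubits. Site $j$ consists of the $j$th piece of each of the three tracks, padded with idle qubits to a total of six. There are $L$ sites, and gate $t$ of $Q$ acts within site $2\nu t<L$.

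On each track, $S$ is the product of swaps $(1\,2)(2\,3)\cdots(m-1\;m)$. Collect in $G_j'$ the swaps whose lower position belongs to site $j$, and include in $G'_{L-1}$ those inside site $L$. Then $S=G_1'\cdots G_{L-1}'$, and $G_j'$ acts on sites $j$ and $j+1$. Let $Q_j$ be the factor of $Q$ on site $j$. It commutes with $G_i'$ for $i>j$, so $F=G_1\cdots G_{L-1}$ with $G_j=G_j'Q_j$.
\end{proof}

\subsection{From a sweep to a Hamiltonian}

Add one clock qubit to each site, viewed as a hard-core particle mode. For $0<\lambda\le1/4$, define
\begin{equation}
\mathcal C_\phi=\sum_{j=1}^{L-1}\sqrt{j(L-j)}\;\sigma^+_{j+1}\sigma^-_j\otimes G_j+\lambda e^{i\phi}\,\sigma^+_1\sigma^-_L+\text{h.c.}
\label{eq:clock}
\end{equation}
Then $\mathcal C_\phi/L$ is a chain with $M=L$ and $q=2^7$. It is a periodic Feynman--Kitaev clock of the kind introduced by Ippoliti and Long~\cite{ippoliti}, in which the eigenphases of a Floquet circuit act as a magnetic flux; see also Ref.~\cite{breuckmann}. We rederive this property in the form we need. Our addition is to combine one weak link with the perfect state transfer couplings of Ref.~\cite{christandl}. This keeps every many-body level close to an integer and makes the flux visible in the full spectrum.

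\begin{lemma}\label{lem:clock}
Let $D(y)$ be the distance from $y$ to the nearest integer, and let $\mathbb E_\theta$ average over the eigenvalues $e^{i\theta}$ of $F$. There is a number $\kappa\in[1/(2L),1]$, depending only on $L$, such that
\begin{equation}
\Big|\frac{\tr D(\mathcal C_\phi)}{2\lambda}-Y(\phi)\Big|\le\frac{L\lambda}2,\qquad Y(\phi)=\kappa\,\mathbb E_\theta|\cos(\theta+\phi)| .
\label{eq:Y}
\end{equation}
\end{lemma}

\begin{proof}
The number $p$ of clock particles is conserved. For $0<p<L$ and positions $x_1<\dots<x_p$, define
\[
V_x=(G_{x_1-1}\cdots G_1)(G_{x_2-1}\cdots G_2)\cdots(G_{x_p-1}\cdots G_p),
\]
where the $i$th factor is the identity if $x_i=i$. We conjugate $\mathcal C_\phi$ by $\sum_x\ket x\bra x\otimes V_x$, using $[G_i,G_j]=0$ for $|i-j|\ge2$.

Suppose that particle $i$ hops from $j$ to $j+1$, taking $x$ to $x'$. The first $i-1$ factors of $V_x$ contain only gates of index at most $j-2$. Hence $V_{x'}=G_jV_x$, and the conjugation removes $G_j$ from this hopping term.

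The weak link takes $x=(x_1,\dots,x_{p-1},L)$ with $x_1\ge2$ to $x'=(1,x_1,\dots,x_{p-1})$. Put $\Gamma_i=G_{x_i-1}\cdots G_{i+1}$. Then
\[
V_{x'}=\Gamma_1\cdots\Gamma_{p-1},\qquad V_x=(\Gamma_1G_1)\cdots(\Gamma_{p-1}G_{p-1})\,G_{L-1}\cdots G_p .
\]
Since $\Gamma_i$ commutes with $G_1,\dots,G_{i-1}$, the link acquires the operator
\[
V_{x'}^\dagger V_x=F_p:=(G_1\cdots G_{p-1})(G_{L-1}\cdots G_p),
\]
which does not depend on $x$. Moreover, $F_{L-1}=F$, and $F_{p+1}=R^\dagger F_pR$ with $R=G_{L-1}\cdots G_{p+1}$. Every $F_p$ thus has the spectrum of $F$.

On an eigenvector of $F_p$ with eigenvalue $e^{i\theta}$, the Jordan--Wigner transformation leaves $p$ free fermions with one-body matrix
\[
2J_x+(-1)^{p-1}\lambda\big(e^{i(\theta+\phi)}\ket1\bra L+\text{h.c.}\big),
\]
where $J_x$ is the $x$ component of a spin $(L-1)/2$. The eigenvalues $\varepsilon_k$ of $2J_x$ are integers spaced by $2$. Let $u_k$ be real normalized eigenvectors, and put $w_k=u_k(1)u_k(L)$. Completeness gives $\sum_kw_k=0$, and the Cauchy--Schwarz inequality gives $\sum_k|w_k|\le1$. A rotation by $\pi$ reverses the spin, so $1=|\bra Le^{-i\pi J_x}\ket1|\le\sum_k|w_k|$. Therefore $\sum_k|w_k|=1$.

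The perturbation has norm $\lambda\le1/4$, so the one-body gaps stay above $1$ as it is switched on. The second derivative of each eigenvalue with respect to $\lambda$ is then at most $2$ in modulus. The $k$th eigenvalue is consequently within $\lambda^2$ of $\varepsilon_k+(-1)^{p-1}2\lambda w_k\cos(\theta+\phi)$.

It follows that the eigenvalues of $\mathcal C_\phi$ are labeled by $\theta$ and a set $I\subset\{1,\dots,L\}$ of occupied modes, and lie within $L\lambda^2$ of
\begin{equation}
\sum_{k\in I}\varepsilon_k+(-1)^{|I|-1}\,2\lambda X_I\cos(\theta+\phi),\qquad X_I=\sum_{k\in I}w_k .
\label{eq:levels}
\end{equation}
This also holds for $p=0$ and $p=L$, where both $\mathcal C_\phi$ and the expression~\eqref{eq:levels} vanish. The first term is an integer and the second has modulus at most $1/2$. Since $D$ is $1$-Lipschitz, averaging gives Eq.~\eqref{eq:Y} with $\kappa=2^{-L}\sum_I|X_I|\le1$. Finally, some $k$ has $|w_k|\ge1/L$. Pairing the sets that differ only in this $k$ shows that $\kappa\ge1/(2L)$.
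\end{proof}

\subsection{Recovering the trace}

Let $Y_j=(2\pi)^{-1}\int_0^{2\pi}Y(\phi)e^{-ij\phi}d\phi$. For even $j$, the $j$th Fourier coefficient of $|\cos|$ is $2(-1)^{j/2}/[\pi(1-j^2)]$. Hence
\begin{equation}
\tr F^m=(-1)^{m/2}(1-m^2)\,\frac{Y_m}{Y_0},\qquad Y_0=\frac{2\kappa}\pi\ge\frac1{\pi L}.
\label{eq:recover}
\end{equation}
By Eq.~\eqref{eq:sweep} and $3\mu\le\zeta/2$, an estimate of $\tr F^m$ within $\mu\zeta/2$ determines $\tr U$ within $\zeta$. By Eq.~\eqref{eq:recover}, it suffices to know $Y_0$ and $Y_m$ within $O(\zeta')$, where $\zeta'=c\mu\zeta/(m^2L)$ and $c$ is a small constant. The function $Y$ is $1$-Lipschitz. It is therefore enough to know it within $O(\zeta')$ at $\lceil m/\zeta'\rceil$ equally spaced values of $\phi$.

For each such $\phi$, take $\lambda=\zeta'/L$ and let $\mathcal F$ be the normalized counting function of the chain $\mathcal C_\phi/L$. Its spectrum lies in $[-L,L]$, and integration by parts gives
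\begin{equation}
\tr D(\mathcal C_\phi)=-L\int_{-L}^{L}D'(LE)\,\mathcal F(E)\,dE .
\label{eq:parts}
\end{equation}
Solve the spectral density problem on an energy grid of step $\xi$, and extend each answer as a constant up to the next grid point. The resulting function lies between $\mathcal F(E-\xi)-\xi$ and $\mathcal F(E+\xi)+\xi$. Its $L^1$ distance from $\mathcal F$ on $[-L,L]$ is $O(L\xi)$, so it determines Eq.~\eqref{eq:parts} within $O(L^2\xi)$. With $\xi=\lambda\zeta'/L^2$, Lemma~\ref{lem:clock} gives $Y(\phi)$ within $O(\zeta')$, as required.

All precisions are inverse polynomial, and the number of queries is polynomial. By Weyl's inequality, rounding the matrix entries to $O(\log(L/\xi))$ bits does not affect these bounds. If the spectral density is estimated by a randomized procedure, taking medians makes all the answers correct with high probability. This proves Theorem~\ref{thm:hard}(i). Folding the ring gives the same result for open chains with $q=2^{14}$.

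\end{document}
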